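\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newenvironment{proof}{\noindent{\bf Proof: }}{~$\Box$\medbreak}

\begin{document}

\title{The Exact Bound for Regression Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every set of $n\ge 3d^4$ points in $d$ dimensions has a hyperplane of regression depth at least $\lfloor (n+d^2)/(d+1)\rfloor$. Points on the moment curve have no deeper hyperplane, so this determines the worst case exactly. It raises the bound $\lceil n/(d+1)\rceil$ of Amenta, Bern, Eppstein, and Teng by $d-2$ or $d-1$. The same formula holds for the depth of a point in an arrangement of hyperplanes. We also obtain about half of this improvement for much smaller data sets, and show that in the plane the formula is correct for every $n\ge3$ except $n=5$.
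\end{abstract}

\section{Introduction}

Depth measures extend the median to multivariate data. They score an estimate by the number of observations that must be discarded before nothing supports it. The basic combinatorial problem about any such measure is to find how deep an estimate can be guaranteed. For location depth the answer is classical: $n$ points in $\R^d$ have a center point of depth $\lceil n/(d+1)\rceil$ \cite{Rado}, and points clustered at the corners of a simplex have nothing deeper.

The corresponding measure for linear regression is due to Rousseeuw and Hubert \cite{RH-JASA,RH-DCG}. Given $n$ point sites in $\R^d$, the {\em regression depth} of a hyperplane is the least number of sites that it has to touch while being tilted to a vertical position. Sites lying on the hyperplane at the start are counted. Duality turns the sites into an arrangement of hyperplanes and the fit into a point. The depth of this point is the least number of hyperplanes that a ray from it meets or is parallel to.

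Rousseeuw and Hubert conjectured that depth $\lceil n/(d+1)\rceil$ can always be reached, and proved this in the plane. Amenta, Bern, Eppstein, and Teng \cite{ABET} proved it in all dimensions, and other proofs were given by Mizera \cite{Mizera} and Karasev \cite{Karasev}. The theorem has since been extended to flats of other dimensions \cite{BE,KM}, to partitions in the manner of Tverberg's theorem \cite{Karasev,SS}, and to partitions that tolerate deletions \cite{LS}. The bound itself has hardly moved. The best one known to us, for $d\ge2$, is $\lfloor n/(d+1)\rfloor+1$, due to Schnider and Sober\'on \cite{SS}; it gains one when $d+1$ divides $n$.

The bound $\lceil n/(d+1)\rceil$ is sometimes described as attained, for instance in the introduction of \cite{ABET}. However, the examples match it only up to an additive term depending on $d$, because a hyperplane can be made to pass through $d$ sites. For $n\ge d$ sites on the moment curve, the depth of a hyperplane is at most
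\[
D(n,d)=d+\left\lfloor\frac{n-d}{d+1}\right\rfloor
=\left\lfloor\frac{n+d^2}{d+1}\right\rfloor
=\left\lceil\frac{n+d(d-1)}{d+1}\right\rceil .
\]
This is the depth of a fit that interpolates $d$ sites and also collects a $1/(d+1)$ share of the others. It exceeds the known lower bounds by at least $d-2$, which leaves the following question.

\begin{question}
Does every set of $n$ sites in $\R^d$ have a hyperplane of regression depth $D(n,d)$?
\end{question}

Our main result (Theorem~\ref{main}) is that the answer is yes whenever $n\ge 3d^4$, with no assumption of general position. Thus $D(n,d)$ is the exact worst case in this range. In the dual, a simple arrangement of this size has a vertex from which every ray meets or is parallel to $\lfloor (n-d)/(d+1)\rfloor$ hyperplanes besides the $d$ that define the vertex. The proof shows that a counterexample would have a rigid local structure, and uses this structure to construct a vector field that violates Brouwer's theorem.

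Some restriction on $n$ is needed, since the answer is no for five sites in the plane. We show that this is the only planar exception with $n\ge 3$ (Theorem~\ref{plane}). In any dimension, we prove the weaker bound $\lceil (n+\binom d2)/(d+1)\rceil$ for all $n\ge d(d+1)/2$ (Theorem~\ref{half}).

\section{Overview of the Proof}

We work in the dual arrangement. Suppose that no point has depth more than $m$. Then each face can be labeled by a direction in which a ray counts at most $m$ hyperplanes. Interpolating the labels gives a vector field; Mizera \cite{Mizera} also approaches the problem through vector fields. Brouwer's theorem then yields $d+1$ mutually incident faces, one of each dimension, whose rays together count every hyperplane (Lemma~\ref{flag}). This gives $(d+1)m\ge n$. The hyperplanes through the lower-dimensional faces are counted several times, and taking this into account already gives half of our improvement (Corollary~\ref{count}).

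For the other half, we must choose the labels with care. If $m=D(n,d)-1$, then $(d+1)m$ exceeds $n$ by less than $d^2$. Hence $d+1$ rays from one cell that count every hyperplane must nearly partition the hyperplanes. We call a cell with such rays {\em critical}. The main difficulty is that critical cells could form long chains, along which the partition drifts. We show that they do not (Lemma~\ref{drift}). It follows that, in a connected cluster of critical cells, the available directions fall into $d+1$ classes (Lemma~\ref{classes}). Moreover, each side of each hyperplane has an {\em owner}: a class all of whose rays count that hyperplane when they start on that side (Corollary~\ref{owner}).

Ownership replaces overlapping counts by disjoint ones. We label each face of the cluster from the available class that owns the fewest hyperplanes there, and apply Brouwer's theorem to these labels. An induction down the resulting chain of faces shows that the label of its vertex counts more than $m$ hyperplanes, a contradiction.

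\section{Geometric Preliminaries}

\subsection{Arrangements and Depth}

An {\em arrangement} is a list of $n$ hyperplanes in $\R^d$, possibly with repetitions. The $i$th is the zero set of the {\em residual} $r_i(p)=b_i-a_i\cdot p$, where $a_i\ne0$. We identify hyperplanes with their indices. A {\em direction} is a nonzero vector. For a point $p$ and a direction $u$, let
\[
S(p,u)=\{\,i : r_i(p)\,(a_i\cdot u)\ge0\,\}.
\]
This is the set of hyperplanes that the ray from $p$ in direction $u$ meets or is parallel to. The {\em depth} of $p$ is $\min_u|S(p,u)|$. Given sites $(x_i,y_i)\in\R^{d-1}\times\R$, take $a_i=(1,x_i)$ and $b_i=y_i$. Then the depth of $p$ is the regression depth of the hyperplane $y=p\cdot(1,x)$. We prove our lower bounds for arbitrary arrangements.

The {\em rank} of an arrangement is the dimension of the span of the $a_i$. We call an arrangement {\em simple} if it has rank $d$ and the hyperplanes through any one point have linearly independent normals; parallel hyperplanes are allowed. A {\em face} is a maximal set of points on which all residuals have constant signs. Faces of dimensions $0$ and $d$ are {\em vertices} and {\em cells}. We write $F\le G$ if $F$ lies in the closure of $G$.

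In a simple arrangement, a face of dimension $k$ lies in exactly $d-k$ hyperplanes, and every face has a vertex in its closure. Near a vertex, the arrangement looks like the $d$ coordinate hyperplanes. So every chain of faces extends to a {\em flag} $F_0<F_1<\dots<F_d$, with $\dim F_k=k$.

The set $S(p,u)$ depends only on the face $F$ containing $p$, and we also denote it by $S(F,u)$. If $F\le G$, then
\begin{equation}\label{mono}
S(F,u)=S(G,u)\cup\{\,i: r_i=0\mbox{ on }F\,\}.
\end{equation}
In particular, the greatest depth in a simple arrangement is attained at a vertex. For a cell $C$, let $a_i^C$ be $a_i$ multiplied by the sign of $r_i$ on $C$, so that
\[
S(C,u)=\{\,i: a_i^C\cdot u\ge0\,\}.
\]
If the origin is in the convex hull of some directions $u_j$, then the sets $S(C,u_j)$ cover all the hyperplanes.

\begin{lemma}\label{simple}
For any arrangement of $n$ hyperplanes with rank $\rho$, there is a simple arrangement of $n$ hyperplanes in $\R^\rho$ whose greatest depth is no larger.
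\end{lemma}

\begin{proof}
The set $S(p,u)$ depends only on the projections of $p$ and $u$ onto the span of the normals, and contains all hyperplanes if $u$ projects to zero. So we may restrict the arrangement to this span without changing any depth.

Keep the normals fixed, and choose a sequence of generic vectors of offsets converging to $(b_1,\dots,b_n)$. The resulting arrangements are simple. Choose a deepest vertex in each, and pass to a subsequence in which these vertices are defined by the same $\rho$ indices. They then converge to a point $v$. Far enough along the sequence, every residual that is nonzero at $v$ has the same sign as the perturbed residual at the chosen vertex. Then, for every $u$, the set $S(v,u)$ contains the corresponding set for that vertex, so $v$ is at least as deep.
\end{proof}

\subsection{The Moment Curve}

The following example goes back to Rousseeuw and Hubert \cite{RH-JASA,RH-DCG}. We claim no novelty for it, but give the calculation because the additive term matters here.

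\begin{lemma}\label{moment}
For $n\ge d$ distinct sites $(t_i,t_i^2,\dots,t_i^d)$, no hyperplane has regression depth more than $D(n,d)$.
\end{lemma}

\begin{proof}
The residuals of a fit are the values $R(t_i)$ of a monic polynomial of degree $d$. Directions correspond to nonzero polynomials $U$ of degree less than $d$, and $U$ counts the sites with $R(t_i)U(t_i)\ge0$. Let $k\le d$ be the number of sites with $R(t_i)=0$.

If $R$ does not have $d$ distinct real roots, it has a quadratic factor $Q$ that is nonnegative on $\R$. Then $U=-R/Q$ counts only these $k$ sites. Otherwise the roots $z_1<\dots<z_d$ cut the line into $d+1$ open intervals. Each of the polynomials
\[
-\frac{R}{t-z_1},\qquad -\frac{R}{(t-z_j)(t-z_{j+1})}\quad(1\le j<d),\qquad \frac{R}{t-z_d}
\]
counts the $k$ sites together with the sites in one interval, and every interval occurs. So the depth is at most $k+\lfloor (n-k)/(d+1)\rfloor\le D(n,d)$.
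\end{proof}

\subsection{Surrounding the Origin}

We say that $d+1$ vectors in $\R^d$ {\em surround} the origin if it is interior to their convex hull. Any $d$ of them are then linearly independent.

\begin{lemma}\label{surround}
Let $u_0,\dots,u_d$ surround the origin.
\begin{itemize}
\item[(a)] For every direction $u$ there is an index $j$ such that $g\cdot u>0$ for every vector $g$ that satisfies $g\cdot u_l<0$ for all $l\ne j$.
\item[(b)] Suppose $g_0,\dots,g_d$ and $v_0,\dots,v_d$ satisfy $g_j\cdot u_l<0$ and $g_j\cdot v_l<0$ whenever $l\ne j$. Then $v_0,\dots,v_d$ surround the origin.
\end{itemize}
\end{lemma}

\begin{proof}
The cones over the facets of the simplex with vertices $u_l$ cover $\R^d$. So, for some $j$, the vector $-u$ is a nonnegative combination of the $u_l$ with $l\ne j$. This proves (a). In (b), part (a) shows that every direction has positive inner product with some $g_j$. Hence the $g_j$ surround the origin. The same argument, with $(g,v)$ in place of $(u,g)$, shows that the $v_l$ do too.
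\end{proof}

The next lemma is a form of the partition theorem of Samelson, Thrall, and Wesler \cite{STW}. We derive it from the standard fact that a continuous map from a sphere to itself that sends no point to its antipode is surjective \cite[Corollary~1]{ABET}.

\begin{lemma}\label{cones}
Let $u_0,\dots,u_d$ and $w_0,\dots,w_d$ be such that any choice of one point $v_l$ from each segment $u_lw_l$ surrounds the origin. Then, for any index $j$ and any vector $z$, the indices other than $j$ can be partitioned into sets $A$ and $B$ so that $z$ is a nonnegative combination of the vectors $u_l$ $(l\in A)$ and $-w_l$ $(l\in B)$.
\end{lemma}

\begin{proof}
For $\gamma=(\gamma_l)_{l\ne j}\in\R^d$, define
\[
L(\gamma)=\sum_{l\ne j}\gamma_lu_l,\qquad
\Phi(\gamma)=\sum_{\gamma_l\ge0}\gamma_lu_l+\sum_{\gamma_l<0}\gamma_lw_l .
\]
We must show that $\Phi$ is surjective. It is continuous and positively homogeneous, and $L$ is a linear isomorphism. Every convex combination of $\Phi(\gamma)$ and $L(\gamma)$ has the form $\sum_{l\ne j}\gamma_lv_l$ with $v_l$ on the segment $u_lw_l$. These $v_l$ are linearly independent, so the combination is nonzero when $\gamma\ne0$. Therefore $\gamma\mapsto L^{-1}\Phi(\gamma)/|L^{-1}\Phi(\gamma)|$ is a continuous map from the unit sphere to itself that never takes $\gamma$ to $-\gamma$. It is surjective, and by homogeneity so is $\Phi$.
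\end{proof}

\subsection{Brouwer's Theorem and Flags}

We now interpolate labels on the faces to a vector field, by averaging over thresholds as in the Lov\'asz extension of a set function. Some care is needed at infinity, because parallel hyperplanes can create deep unbounded faces.

\begin{lemma}\label{flag}
Let each face $F$ of a simple arrangement be labeled by a direction $u(F)$. Then there is a flag $F_0<\dots<F_d$ such that either the origin is in the convex hull of $u(F_0),\dots,u(F_d)$, or the $d$ sets $S(F_d,u(F_k))$, $1\le k\le d$, cover all the hyperplanes.
\end{lemma}

\begin{proof}
For $t\ge0$, let $\sigma(p,t)$ be the vector of signs of the residuals at $p$, after those of absolute value at most $t$ have been replaced by zero. We first find $\delta>0$ such that $\sigma(p,t)$ is the sign vector of a face for all $p$ and all $t\le\delta$. Given a sign vector $\sigma$, consider the system
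\[
|r_i(p)|\le t\quad\mbox{if }\sigma_i=0,\qquad\qquad \sigma_ir_i(p)\ge0\quad\mbox{if }\sigma_i\ne0 .
\]
The values $t\ge0$ for which it has a solution $p$ form a projection of a polyhedron, and hence a closed set. If there is a solution for $t=0$, then $\sigma$ is the sign vector of a face: the normals at the solution are independent, so we can move it slightly to make the inequalities with $\sigma_i\ne0$ strict while keeping the other residuals zero. So, for each of the finitely many $\sigma$ that do not belong to faces, the feasible values of $t$ are bounded away from zero. This gives $\delta$.

Let $F(p,t)$ be the face with sign vector $\sigma(p,t)$. For fixed $p$ and $0\le t\le\delta$ these faces form a chain, whose largest member contains $p$. Define
\[
V(p)=\int_0^\delta u(F(p,t))\,dt .
\]
If $p'\to p$, then eventually $F(p',t)=F(p,t)$ for each $t$ other than the numbers $|r_i(p)|$. So $V$ is continuous, by dominated convergence. If $V(p)=0$ for some $p$, extend the chain of $p$ to a flag; the first alternative holds.

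Otherwise, for each positive integer $N$, consider the ball of radius $N$ about the origin, and map each of its points $p$ to the point of the ball nearest to $p-V(p)$. Brouwer's theorem gives a fixed point $p_N$. Since $V(p_N)\ne0$, we have $|p_N|=N$, and $V(p_N)$ is a positive multiple of $-p_N$. Pass to a subsequence in which all $p_N$ have the same chain and $p_N/N$ converges to a unit vector $z$. The chain contains no vertex, because the points at which $d$ residuals with independent normals have absolute value at most $\delta$ form a bounded set. Extend the chain to a flag, and let $C=F_d$.

The cone generated by $u(F_1),\dots,u(F_d)$ is closed and contains each $-p_N$, so it contains $-z$. The points $p_N$ lie in the closure of $C$, so $a_i^C\cdot z\le0$ for every $i$. Hence every $i$ satisfies $a_i^C\cdot u(F_k)\ge0$ for some $k\ge1$, which is the second alternative.
\end{proof}

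\begin{corollary}\label{count}
Every simple arrangement of $n$ hyperplanes in $\R^d$ has a flag whose $d+1$ faces have depths summing to at least $n+\binom d2$. Consequently, any arrangement of $n$ hyperplanes with rank $\rho$ has a point of depth at least $(n+\binom\rho2)/(\rho+1)$.
\end{corollary}

\begin{proof}
Label each face by a direction attaining its depth, and apply Lemma~\ref{flag}. In either alternative, by (\ref{mono}), the $d+1$ sets $S(F_k,u(F_k))$ cover all the hyperplanes. For $1\le k\le d$, the hyperplane that contains $F_{k-1}$ but not $F_k$ belongs to at least $k$ of these sets. Their sizes therefore sum to at least $(n-d)+(1+\dots+d)=n+\binom d2$. The second statement follows by Lemma~\ref{simple}.
\end{proof}

\section{Critical Cells}\label{critical}

In this section we study a supposed counterexample. Fix $d\ge2$ and a simple arrangement of $n=(d+1)q+d$ hyperplanes, in which no point has depth more than $m=q+d-1$. Define
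\[
s=(d+1)m-n=d^2-d-1,
\]
and assume that
\begin{equation}\label{big}
m>(2d+1)s .
\end{equation}
Since $(2d-2)s\ge d$, this also gives $m>3s+d$. We will repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] If $d+1$ sets of size at most $m$ cover the hyperplanes, then at most $s$ hyperplanes belong to more than one set, and each set has at least $n-dm=m-s$ members that belong to no other. Moreover, since $n>dm$, no $d$ sets of size at most $m$ cover the hyperplanes.
\end{itemize}

Call a direction $u$ {\em light} at a face $F$ if $|S(F,u)|\le m$. Every face has a light direction. By (\ref{mono}), a direction that is light at $F$ is light at every $G\ge F$.

A {\em frame} of a cell $C$ is a list $u_0,\dots,u_d$ of directions, light at $C$, whose convex hull contains the origin. Its {\em private set} $P_j$ consists of the hyperplanes that are in $S(C,u_j)$ but in no other $S(C,u_l)$. By $(*)$ we have $|P_j|\ge m-s$. A cell is {\em critical} if it has a frame. Two critical cells are {\em adjacent} if their closures have a face in common, and a {\em cluster} is a connected component of this relation.

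\begin{lemma}\label{frame}
Any frame $u_0,\dots,u_d$ of a cell $C$ surrounds the origin. For every direction $u$, at least one of its private sets is contained in $S(C,u)$.
\end{lemma}

\begin{proof}
If the frame did not surround the origin, the origin would be in the convex hull of $d$ of its members, contrary to $(*)$. For $i\in P_j$ we have $a_i^C\cdot u_l<0$ for all $l\ne j$. So the second statement follows from Lemma~\ref{surround}(a).
\end{proof}

For the rest of the section, fix a cluster, a cell $C$ in it, and a frame $u_0,\dots,u_d$ of $C$ with private sets $P_0,\dots,P_d$. The next lemma says that the cluster never strays far from $C$.

\begin{lemma}\label{drift}
Let $C'$ be a cell of the cluster, and let $E$ be the set of hyperplanes separating $C$ from $C'$. Then $|E\cap P_j|\le s$ for every $j$. Any frame of $C'$ can be numbered $w_0,\dots,w_d$ so that $P_j\subseteq S(C,w_j)$ for every $j$.
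\end{lemma}

\begin{proof}
Adjacent cells are separated only by hyperplanes containing a common face, and there are at most $d$ of these. So, by induction along a path of adjacent critical cells from $C$ to $C'$, we may assume that $|E\cap P_j|\le s+d$ for every $j$. Then
\[
|P_j\setminus E|\ge m-2s-d>s .
\]
Note that $a_i^{C'}=a_i^C$ for $i\notin E$, and $a_i^{C'}=-a_i^C$ for $i\in E$.

Take any frame of $C'$. By Lemma~\ref{frame}, each of its members $w$ has an index $j$ with $P_j\subseteq S(C,w)$, and hence with $P_j\setminus E\subseteq S(C',w)$. Two members cannot have the same index, as their sets at $C'$ would then share more than $s$ hyperplanes, contrary to $(*)$. This gives the numbering.

For the same reason, some $i\in P_j\setminus E$ belongs to only one of the sets $S(C',w_l)$, necessarily the one with $l=j$. Its normal $g_j=a_i^C$ satisfies $g_j\cdot u_l<0$ and $g_j\cdot w_l<0$ for all $l\ne j$. By Lemma~\ref{surround}(b), any choice of one point from each segment $u_lw_l$ surrounds the origin.

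Now fix $j$, and let $z$ be the vector from a point of $C$ to a point of $C'$. Let $A$ and $B$ be the sets given by Lemma~\ref{cones}, and define
\[
T_l=S(C,u_l)\quad\mbox{for }l\in A\cup\{j\},\qquad\qquad T_l=S(C',w_l)\quad\mbox{for }l\in B .
\]
Each of these $d+1$ sets has size at most $m$. Every $i\notin E$ belongs to one of them, because the $d+1$ directions used surround the origin. If $i\in E$, then $a_i^C\cdot z>0$. So either $a_i^C\cdot u_l>0$ for some $l\in A$, or $a_i^{C'}\cdot w_l=a_i^C\cdot(-w_l)>0$ for some $l\in B$. In both cases $i\in T_l$ for some $l\ne j$.

Thus the sets $T_l$ cover the hyperplanes. Since $P_j\subseteq T_j$, every member of $E\cap P_j$ is covered at least twice. By $(*)$, $|E\cap P_j|\le s$.
\end{proof}

Let $W$ be the set of directions that are light at one or more cells of the cluster.

\begin{lemma}\label{classes}
For each $w\in W$ there is exactly one $j$ with $P_j\subseteq S(C,w)$; call it the {\em class} of $w$. The members of a frame of any cell of the cluster have distinct classes. Any $d+1$ directions of $W$ with distinct classes surround the origin.
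\end{lemma}

\begin{proof}
Let $w$ be light at a cell $C'$ of the cluster. Take $E$ and a numbered frame $w_0,\dots,w_d$ of $C'$ as in Lemma~\ref{drift}, and let $P'_0,\dots,P'_d$ be the private sets of this frame. By Lemma~\ref{frame}, $S(C',w)$ contains some $P'_j$. It therefore has at most $m-(m-s)=s$ members outside $P'_j$.

For $l\ne j$, the set $P_l\setminus E$ is contained in $S(C',w_l)$, so it is disjoint from $P'_j$. Hence at most $s$ of its members are in $S(C',w)$, or equivalently in $S(C,w)$. Since $|E\cap P_l|\le s$, we obtain
\begin{equation}\label{leak}
|P_l\cap S(C,w)|\le 2s\qquad\mbox{for all }l\ne j .
\end{equation}
As $|P_l|\ge m-s>2s$, none of these $P_l$ is contained in $S(C,w)$. By Lemma~\ref{frame}, $P_j$ is. This proves the first statement, and the second follows from the numbering in Lemma~\ref{drift}.

Finally, let $v_l\in W$ have class $l$, for $0\le l\le d$. For each $j$, inequality (\ref{leak}) shows that at most $2ds$ members of $P_j$ belong to some $S(C,v_l)$ with $l\ne j$. By (\ref{big}), $|P_j|\ge m-s>2ds$, so some $i\in P_j$ belongs to none of them. Its normal $g_j=a_i^C$ satisfies $g_j\cdot u_l<0$ and $g_j\cdot v_l<0$ for all $l\ne j$. Now apply Lemma~\ref{surround}(b).
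\end{proof}

\begin{corollary}\label{owner}
For each hyperplane $i$ and each sign $\epsilon=\pm1$, there is a class $j$ such that $\epsilon a_i\cdot w\ge0$ for all $w\in W$ of class $j$.
\end{corollary}

\begin{proof}
Otherwise we could choose from each class a direction $w$ with $\epsilon a_i\cdot w<0$. These directions would not surround the origin.
\end{proof}

\section{The Proof}

Corollary~\ref{owner} lets us divide the hyperplanes among the classes, in a way that is consistent over a whole cluster. We use this division to choose the labels for Lemma~\ref{flag}.

\begin{theorem}\label{main}
For any $n\ge3d^4$ sites in $\R^d$, some hyperplane has regression depth at least $\lfloor(n+d^2)/(d+1)\rfloor$. More generally, any arrangement of $n\ge3d^4$ hyperplanes in $\R^d$ has a point of at least this depth. For every such $n$ and $d$, the bound is best possible.
\end{theorem}

\begin{proof}
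The last statement is Lemma~\ref{moment}. For $d=1$ the bound is $\lceil n/2\rceil$, which follows from Corollary~\ref{count}. So let $d\ge2$ and $q=\lfloor(n-d)/(d+1)\rfloor$. We need a point of depth $q+d$.

Deleting hyperplanes cannot increase any depth. We may therefore delete at most $d$ of them and assume that $n=(d+1)q+d\ge3d^4-d$. In particular $q\ge d^2$. If the remaining hyperplanes have rank less than $d$, Corollary~\ref{count} gives a point of depth at least $n/d>q+d$. So, by Lemma~\ref{simple}, we may assume that the arrangement is simple. Suppose that no point has depth more than $m=q+d-1$. With $s=d^2-d-1$, we have
\[
(d+1)m=n+s>3d^4-d>2d^4+d^3-4d^2-4d-1=(d+1)(2d+1)s .
\]
Hence (\ref{big}) holds, and the results of Section~\ref{critical} apply.

In each cluster, fix a base cell and a frame, and with them the classes. For each pair $(i,\epsilon)$, choose one class as in Corollary~\ref{owner}, and call it the {\em owner} of the pair in that cluster. Let $F$ be a face in the closure of a critical cell. All critical cells with $F$ in their closure are adjacent, so $F$ determines a single cluster, and every direction light at $F$ has a class in that cluster. Let $c_j(F)$ be the number of hyperplanes $i$ such that $r_i$ has a nonzero sign $\epsilon$ on $F$ and $(i,\epsilon)$ is owned by $j$. Since $F$ lies in exactly $d-\dim F$ hyperplanes,
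\begin{equation}\label{total}
c_0(F)+\dots+c_d(F)=(d+1)q+\dim F .
\end{equation}
By the definition of an owner, every direction $w$ of class $j$ satisfies
\begin{equation}\label{lower}
|S(F,w)|\ge c_j(F)+d-\dim F .
\end{equation}
Among the directions light at $F$, choose as the label $u(F)$ one whose class $j$ minimizes $c_j(F)$. Label each face that is not in the closure of a critical cell by any direction light at that face.

Let $F_0<\dots<F_d$ be the flag given by Lemma~\ref{flag}. All its labels are light at $F_d$, so $(*)$ excludes the second alternative of the lemma. The labels therefore form a frame of $F_d$. Thus $F_d$ is critical, all faces of the flag were labeled using its cluster, and by Lemma~\ref{classes} their labels have distinct classes. Renumber the classes so that $u(F_k)$ has class $k$. For $l\le k$, the direction $u(F_l)$ is light at $F_k$, and so was a candidate for the label of $F_k$. Hence
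\begin{equation}\label{greedy}
c_k(F_k)\le c_l(F_k)\qquad\mbox{for all }l\le k .
\end{equation}

We claim that, for $k=d,d-1,\dots,0$,
\begin{equation}\label{descent}
c_0(F_k)+\dots+c_k(F_k)\ge(k+1)q+k .
\end{equation}
For $k=d$ this is (\ref{total}). Suppose it holds for some $k\ge1$. Then
\[
c_0(F_k)+\dots+c_{k-1}(F_k)\ge kq+k .
\]
Indeed, if $c_k(F_k)\le q$ this follows from (\ref{descent}), and if $c_k(F_k)\ge q+1$ then by (\ref{greedy}) each of the $k$ terms is at least $q+1$. In passing from $F_k$ to $F_{k-1}$, one residual becomes zero and the others keep their signs. The sum therefore drops by at most one, which gives (\ref{descent}) for $k-1$.

For $k=0$ the claim says that $c_0(F_0)\ge q$. By (\ref{lower}), $|S(F_0,u(F_0))|\ge q+d>m$. This contradicts the choice of $u(F_0)$ as a direction light at $F_0$.
\end{proof}

\section{Small Data Sets}

Below the threshold of Theorem~\ref{main}, we can still replace the term $d(d-1)$ in $D(n,d)$ by half of its value.

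\begin{theorem}\label{half}
Suppose we are given $n$ sites in $\R^d$, and that either $n\ge d(d+1)/2$ or no vertical hyperplane contains all the sites. Then some hyperplane has regression depth at least $\lceil(n+\binom d2)/(d+1)\rceil$.
\end{theorem}

\begin{proof}
Let $\rho$ be the rank of the dual arrangement. Corollary~\ref{count} gives depth at least
\[
\beta(\rho)=\frac{n+\binom\rho2}{\rho+1}=\frac{n+1}{\rho+1}+\frac\rho2-1 .
\]
If no vertical hyperplane contains all the sites, then $\rho=d$. If $\rho<d$ and $n\ge d(d+1)/2$, then
\[
\beta(\rho)-\beta(d)=(d-\rho)\left(\frac{n+1}{(\rho+1)(d+1)}-\frac12\right)\ge0 .
\]
In both cases the depth is at least $\beta(d)$.
\end{proof}

This weaker bound is sometimes the truth. Extend the sides of a regular pentagon to five lines. From each of the ten vertices of their arrangement, the ray pointing directly away from the center recedes from the other three lines. So no point has depth more than $2$, although $D(5,2)=3$. After a generic rotation, each line can be written with a normal of the form $(1,x_i)$, so the arrangement is dual to a set of five sites.

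\section{Exact Bounds in Two Dimensions}

In the plane, the cyclic order of the normals allows us to remove the threshold. The pentagon turns out to mark the only exceptional size.

\begin{theorem}\label{plane}
For any $n$ sites in $\R^2$, with $n\ge3$ and $n\ne5$, some line has regression depth at least $D(n,2)=\lceil(n+2)/3\rceil$, and this is best possible. For $n=5$ the best possible bound is $2$.
\end{theorem}

\begin{proof}
The upper bounds come from Lemma~\ref{moment} and the pentagon. If the dual arrangement has rank one, Corollary~\ref{count} gives depth $\lceil n/2\rceil\ge D(n,2)$. If it has rank two, the corollary gives depth $\lceil(n+1)/3\rceil$, which suffices unless $n=3m-1$ with $m\ge3$. In that case, by Lemma~\ref{simple}, it is enough to rule out a simple arrangement of $3m-1$ lines with no point of depth more than $m$.

By Corollary~\ref{count}, such an arrangement has a flag whose three depths sum to at least $3m$. So it has a cell $C$ of depth exactly $m$. Let $v$ be a vertex of $C$, and let $u$ attain the depth of $v$. Then $m\le|S(C,u)|\le|S(v,u)|\le m$. By (\ref{mono}), $S(C,u)$ is a set of exactly $m$ lines that includes both lines through $v$. Call it the set of $v$.

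We first show that $C$ is bounded. Otherwise $a_i^C\cdot z\le0$ for some direction $z$ and all $i$. Let $e$ be a direction perpendicular to $z$. For small $\epsilon>0$, the set $S(C,z+\epsilon e)$ consists of the lines for which $a_i^C$ is a positive multiple of $e$, so there are at least $m$ such lines. One of them carries an edge of $C$, because $e$ attains a maximum on the closure of $C$, and does so along a ray in direction $z$. The set of the vertex of this edge contains all these lines as well as one that is not parallel to them. It thus has more than $m$ members, a contradiction.

Number the lines modulo $n$ in the cyclic order of the directions $a_i^C$, breaking ties arbitrarily. Each $S(C,u)$ is then a cyclic interval. The lines outside two such sets also form a cyclic interval, possibly empty, since two open half-circles intersect in an arc. Consequently, the starting positions of two such sets of size $m$ cannot differ by any of
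\begin{equation}\label{forbidden}
m+1,\ m+2,\ \dots,\ 2m-2 ,
\end{equation}
for the sets would then be disjoint and leave two nonempty gaps.

Now walk repeatedly around $C$. At each vertex the outer normal turns by less than $\pi$, so the set of the vertex includes the whole interval from one of its edges to the next. Lift the sets of successive vertices to intervals of integers $[k_t,k_t+m-1]$, so that consecutive intervals share the position of their common edge. Then $k_{t+1}\le k_t+m-1$, and $k_t$ increases by $n$ with each full circuit.

For any $t$, consider the first later term that exceeds $k_t+m$. It is at most $k_t+2m-1$, so by (\ref{forbidden}) it equals $k_t+2m-1$, and the term before it equals $k_t+m$. Thus the set of residues of the $k_t$ modulo $n$ is closed under adding $m$. Since $m$ and $3m-1$ are relatively prime, every residue occurs. In particular, two starting positions differ by $m+1$. This is one of the values in (\ref{forbidden}) because $m\ge3$, and we have a contradiction.
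\end{proof}

For $d\ge3$ we do not know the least threshold at which Theorem~\ref{main} becomes true. For $d(d+1)/2\le n<3d^4$, Theorem~\ref{half} and Lemma~\ref{moment} leave a gap of about $d/2$, and the exact worst case in this range remains open.

\end{document}
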